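\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\tilde{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A comparison argument for the McKean--Vlasov representation of linear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisan and Xiong represented the robust approximations of a class of linear SPDEs, including the Zakai equation, by the marginals of a McKean--Vlasov diffusion. We give a simpler proof of their theorem. Both the existence of the diffusion and the identification of its marginals follow from one elementary comparison between a killed process and a nonnegative solution of its forward equation. The argument does not need their global Lipschitz hypothesis on the nonlinear drift.
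\end{abstract}

\section{Introduction}

Consider an $m$-dimensional Wiener process $W$ on $(\Omega,\mathcal F,P)$ and a process $\vartheta$ of finite measures on $\R^d$, started from a probability measure $\vartheta_0$, such that
\begin{equation}\label{spde}
\vartheta_t(\varphi)=\vartheta_0(\varphi)+\int_0^t\vartheta_s(L_s\varphi+\alpha_s\varphi)\,ds
+\int_0^t\vartheta_s(\beta_s\varphi)\cdot dW_s ,
\end{equation}
where $L_s=\frac12\sum_{i,j}a^{ij}_s\partial_i\partial_j+b_s\cdot\nabla$ and $a=\sigma\sigma^\top$. For $\alpha=0$ this is the Zakai equation, and $\bar\vartheta_t=\vartheta_t/\vartheta_t(1)$ is the optimal filter. On a second space $(\tilde\Omega,\tilde{\mathcal F},\tilde P)$, carrying a Brownian motion $B$, let
\[
d\xi_t=b_t(\xi_t)\,dt+\sigma_t(\xi_t)\,dB_t,\qquad \xi_0\sim\vartheta_0 .
\]
As in \cite{cx,kx}, the solution of \eqref{spde} is given by the Feynman--Kac formula
\begin{equation}\label{fk}
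\vartheta_t(\varphi)=\E\Big[\varphi(\xi_t)\exp\Big(\int_0^t\big(\alpha_s-\tfrac12|\beta_s|^2\big)(\xi_s)\,ds+\int_0^t\beta_s(\xi_s)\cdot dW_s\Big)\Big].
\end{equation}
Sampling this formula produces particles whose weights soon become very unequal.

Crisan and Xiong \cite{cx} showed that the weights can be exchanged for a drift. If $W$ is replaced by its piecewise linear interpolation with mesh $\delta$, the exponent in \eqref{fk} becomes the time integral of a potential $\alpha^\delta$, and $\bar\vartheta_t$ becomes an approximation $\bar\vartheta^\delta_t$. For an explicit vector field $\Lambda$, recalled in Section~3, they consider
\begin{equation}\label{mv}
dX_t=\Big(b_t+\frac{\Lambda_{\mu_t}\alpha^\delta_t}{\mu_t}\Big)(X_t)\,dt+\sigma_t(X_t)\,dB_t,
\qquad X_0\sim\vartheta_0,
\end{equation}
where $\mu_t$ is the density of $X_t$. Their theorem says that \emph{among processes with a continuous positive density, \eqref{mv} has exactly one solution, and its law at time $t$ is $\bar\vartheta^\delta_t$.} Consequently $\bar\vartheta_t$ and $\vartheta_t$ are limits of equally weighted particle systems. For existence they assume that the drift in \eqref{mv}, evaluated at $\mu_t=\bar\vartheta^\delta_t$, is globally Lipschitz (their condition {\bf ES}). The construction is a precursor of the feedback particle filter \cite{ymm}; the two are compared in \cite{prs}.

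The proof in \cite{cx} quotes two uniqueness theorems, one for a nonlinear forward equation and one for a linear equation with unbounded drift. It also uses the Hardy--Littlewood--Sobolev theorem when $d\ge2$, and a separate argument against explosion. A later, general route to such representations \cite{br} goes through the superposition principle \cite{fi,tr,brs}.

In this paper all of these are replaced by Proposition~\ref{key}, which we prove directly. A nonnegative solution of a forward equation dominates the weighted law of $\xi$ killed outside a ball. If no mass flows in from infinity, the inequality becomes an equality as the ball grows. With a Feynman--Kac weight, this identifies the marginals of \eqref{mv} (Proposition~\ref{marg}). With a Girsanov weight, it constructs the solution (Theorem~\ref{exist}). The proof is the same in every dimension, and needs neither {\bf ES} nor any moment of $\vartheta_0$.

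Beyond textbook real and stochastic analysis we quote two facts. Both serve to justify regularity that is taken for granted in \cite{cx}. Aronson's existence theorem shows that $\bar\vartheta^\delta_t$ has a continuous positive density. The pointwise inequality for Sobolev functions replaces the local Lipschitz property of the drift in the proof of pathwise uniqueness (Theorem~\ref{unique}); under {\bf ES} it is not needed. No uniqueness theorem for a PDE is quoted.

The techniques have well-known sources. Minimal solutions and conservation of mass are standard themes for Fokker--Planck equations \cite{bkrs,ms}, and diffusions with singular drift and prescribed marginals go back to \cite{ca}. Mollification followed by an energy estimate is the method of \cite{dl,fi,ll}, although here the commutator only has to be bounded and need not converge. The pathwise argument is that of \cite{cd,cj}, and the estimate in Section~2 is that of Clark and Crisan \cite{cl,cc}.

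\section{The robust approximation of $\bar\vartheta_t$}

We denote a measure and its density by the same letter. We write $\|\cdot\|$ for the supremum norm of a function or the total variation norm of a measure, and $\|y\|_t=\sup_{s\le t}|y_s|$ for a path. The following two conditions are in force throughout.

\medskip
{\bf EU}: The coefficients $\alpha,\beta,b,\sigma$ are bounded and Borel. The vector $b$ and the $d\times d$ matrix $\sigma$ are Lipschitz in $x$, uniformly in time, and $a\ge\lambda I$ for some $\lambda>0$.

\medskip
{\bf PD}: The measure $\vartheta_0$ has a continuous, strictly positive density.

\medskip\noindent
If one starts from a bounded, Lipschitz, uniformly elliptic $a$, its symmetric square root serves as $\sigma$. Continuity of the initial density is not listed in \cite{cx}, but their definition of a good process requires it at $t=0$.

Let $W^\delta$ interpolate $W$ linearly between the times $i\delta$. For fixed $\omega$ put\footnote{In the arXiv version of \cite{cx}, to which our comments refer, the factor $-\frac12$ is misprinted as also multiplying the last term of $\alpha^\delta$.}
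\[
\alpha^\delta_s=\alpha_s-\tfrac12|\beta_s|^2+\beta_s\cdot\dot W^\delta_s,\qquad
\vartheta^\delta_t(\varphi)=\E\Big[\varphi(\xi_t)\,e^{\int_0^t\alpha^\delta_s(\xi_s)ds}\Big],\qquad
\bar\vartheta^\delta_t=\frac{\vartheta^\delta_t}{\vartheta^\delta_t(1)} .
\]
The potential $\alpha^\delta$ is bounded on bounded time intervals. For $\varphi\in C^2_b$, It\^o's formula gives
\begin{equation}\label{lin}
\vartheta^\delta_t(\varphi)=\vartheta_0(\varphi)+\int_0^t\vartheta^\delta_s(L_s\varphi+\alpha^\delta_s\varphi)\,ds .
\end{equation}
Hence $\vartheta^\delta_t(1)=\exp\int_0^t\bar\vartheta^\delta_s(\alpha^\delta_s)\,ds$, and
\begin{equation}\label{norm}
\bar\vartheta^\delta_t(\varphi)=\vartheta_0(\varphi)+\int_0^t\bar\vartheta^\delta_s\Big(L_s\varphi+\big(\alpha^\delta_s-\bar\vartheta^\delta_s(\alpha^\delta_s)\big)\varphi\Big)ds .
\end{equation}

The next condition is {\bf RR1} of \cite{cx}. It serves only to let $\delta\to0$, and is not used in Sections 3--5.

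\medskip
{\bf RR}: The function $\beta$ is of class $C^{1,2}$. For the semimartingale $Y_s=\beta_s(\xi_s)$, the bracket of the martingale part and the total variation of the drift part have all exponential moments on each $[0,t]$.

\begin{proposition}\label{robust}
Assume {\bf RR} and fix $t$. For almost every $\omega$ there is $K<\infty$ such that
\[
\|\vartheta^\delta_t-\vartheta_t\|+\|\bar\vartheta^\delta_t-\bar\vartheta_t\|\le K\|W^\delta-W\|_t,\qquad 0<\delta\le1 .
\]
\end{proposition}

\begin{proof}
For a piecewise linear path $y$ with $y_0=0$, let
\[
I(y)=\int_0^tY_s\cdot dy_s=Y_t\cdot y_t-\int_0^ty_s\cdot dY_s .
\]
By {\bf RR}, $\E I(y)^2\le C\|y\|_t^2$. Also $\E e^{2I(y)}$ stays bounded when $\|y\|_t$ does, by Cauchy--Schwarz and the inequality $\E e^{N_t}\le(\E e^{2\langle N\rangle_t})^{1/2}$ for continuous local martingales with $N_0=0$. Since $I$ is linear and $|e^p-e^q|\le|p-q|(e^p+e^q)$,
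\[
\E\big|e^{I(W^\delta)}-e^{I(W^{\delta'})}\big|\le K(\omega)\|W^\delta-W^{\delta'}\|_t,\qquad \delta,\delta'\le1 .
\]
Given $\xi$, the variable $I(W^{\delta'})$ is the Wiener integral of the averages of $Y1_{[0,t]}$ over the grid intervals. It therefore tends to $\int_0^tY_s\cdot dW_s$ in $L^2(P\otimes\tilde P)$ as $\delta'\to0$, and almost surely along a sequence. Fatou's lemma and \eqref{fk} give the bound for $\vartheta^\delta_t$. Finally, $\|\bar\vartheta^\delta_t-\bar\vartheta_t\|\le2\|\vartheta^\delta_t-\vartheta_t\|/\vartheta_t(1)$.
\end{proof}

\section{The nonlinear diffusion and its marginals}

Until Section~6 we fix $\omega$, $\delta$ and a horizon $T$. Let $D_R=\{|x|<R\}$ and $\chi_R(x)=\chi(x/R)$, where $\chi\in C^\infty_c(D_1)$, $0\le\chi\le1$ and $\chi=1$ on $D_{1/2}$.

For a probability density $\mu$ and a bounded function $f$, the vector field of \cite{cx} is
\[
\Lambda_\mu f=\kappa*\big((f-\mu(f))\mu\big),\qquad \kappa(x)=-\frac{x}{\omega_d|x|^d},
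\]
where $\omega_d$ is the area of the unit sphere and $\omega_1=2$.

\begin{proposition}\label{field}
Let $\mu_t$, $t\le T$, be probability densities, jointly continuous in $(t,x)$. Put $g_t=(\alpha^\delta_t-\mu_t(\alpha^\delta_t))\mu_t$ and $J_t=\Lambda_{\mu_t}\alpha^\delta_t=\kappa*g_t$. Then $J$ is bounded on each $[0,T]\times D_R$. In the sense of distributions,
\begin{equation}\label{div}
\dv J_t=-g_t,\qquad \partial_iJ^j_t=\partial_jJ^i_t .
\end{equation}
Moreover, $R^{-1}\int_0^T\!\int_{D_R}|J_t|\,dx\,dt\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
The kernel $\kappa$ is integrable on $D_1$ and bounded elsewhere, while $g$ is locally bounded and $\sup_t\|g_t\|_{L^1}<\infty$. So $J$ is locally bounded, and Fubini's theorem applies when $J_t$ is paired with a test function. This gives \eqref{div}, because $\kappa$ is the gradient of the fundamental solution of $-\Delta$. Since $\int g_t=0$ and $\kappa$ is homogeneous of degree $1-d$,
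\[
\frac1R\int_{D_R}|J_t|\,dx\le\int h(y/R)\,|g_t(y)|\,dy,\qquad h(z)=\int_{D_1}|\kappa(x-z)-\kappa(x)|\,dx .
\]
The function $h$ is bounded and tends to $0$ at the origin, so dominated convergence applies.
\end{proof}

We come to the main step. Let $v$ be a locally bounded Borel vector field and $c$ a bounded Borel function on $[0,T]\times\R^d$. Put $A_s=L_s+v_s\cdot\nabla+c_s$, and let $Z>0$ be the stochastic exponential defined by
\[
dZ_t=Z_t\big(c_t(\xi_t)\,dt+(\sigma_t^{-1}v_t)(\xi_t)\cdot dB_t\big),\qquad Z_0=1 .
\]

\begin{proposition}\label{key}
Let $\mu\ge0$ be continuous on $[0,T]\times\R^d$, with $\sup_t\mu_t(1)<\infty$. Suppose that
\begin{equation}\label{fwd}
\mu_t(\varphi)=\vartheta_0(\varphi)+\int_0^t\mu_s(A_s\varphi)\,ds,\qquad \varphi\in C^\infty_c,\ t\le T,
\end{equation}
and that
\begin{equation}\label{flux}
\lim_{R\to\infty}\frac1R\int_0^T\!\!\int_{D_R}|v_s|\,\mu_s\,dx\,ds=0 .
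\end{equation}
Then $\mu_t(\varphi)=\E[Z_t\varphi(\xi_t)]$ for all $t\le T$ and all bounded Borel $\varphi$.
\end{proposition}

\begin{proof}
Fix $R\ge1$ and set
\[
\tau=\inf\{t:|\xi_t|\ge R\},\qquad \nu^R_t(\varphi)=\E[Z_t\varphi(\xi_t);\,t<\tau],\qquad w_t=\nu^R_t-\mu_t .
\]
The coefficients of $Z$ are bounded before $\tau$. Apply It\^o's formula to $Z\varphi(\xi)$ stopped at $\tau$, take expectations and subtract \eqref{fwd}. This gives
\begin{equation}\label{diff}
w_t(\varphi)=\int_0^tw_s(A_s\varphi)\,ds-\E[Z_\tau\varphi(\xi_\tau);\,\tau\le t].
\end{equation}

\emph{Step 1: $w_t\le0$.} Let $\eta$ be a smooth probability density, positive on $D_1$ and zero elsewhere. For $\ep\le1$ put $\eta_\ep=\ep^{-d}\eta(\cdot/\ep)$ and $u_t=w_t*\eta_\ep$. Note that $\{u_t>0\}\subset D_{R+1}$. With $\varphi=\eta_\ep(x-\cdot)$, identity \eqref{diff} reads
\[
u_t=\int_0^t\Big(\dv\big(\tfrac12a_s\nabla u_s+r_s\big)+q_s\Big)ds-\ell_t ,
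\]
where $\ell_t(x)\ge0$ is nondecreasing in $t$, $q_s=(c_sw_s)*\eta_\ep$, and
\[
r_s(x)=\int\Big(\tfrac12\big(a_s(y)-a_s(x)\big)\nabla\eta_\ep(x-y)-(b_s+v_s)(y)\,\eta_\ep(x-y)\Big)w_s(dy).
\]
Apply the chain rule in $t$ to $u_t^+(x)^2$, and discard the contribution of $-\ell$, which is nonpositive. Integration by parts in $x$ then gives
\begin{align}
\|u_t^+\|_{L^2}^2&\le\int_0^t\!\!\int_{\{u_s>0\}}\big(-\lambda|\nabla u_s|^2-2r_s\cdot\nabla u_s+2u_sq_s\big)\,dx\,ds\notag\\
&\le\int_0^t\!\!\int_{\{u_s>0\}}\big(\lambda^{-1}|r_s|^2+u_s^2+q_s^2\big)\,dx\,ds .\label{energy}
\end{align}

Since $\eta*\eta$ is positive on the closed unit ball, $\eta(z)+|z||\nabla\eta(z)|\le C\,\eta*\eta(z)$. By scaling, $\eta_\ep$ satisfies this inequality with the same constant. Now $a$ is Lipschitz, $b+v$ is bounded on $D_{R+2}$, and $|w_s|=w_s+2w_s^-$. Hence on $D_{R+1}$, with $C$ independent of $\ep$,
\[
|r_s|+|u_s|+|q_s|\le C\,|w_s|*\eta_\ep*\eta_\ep\le C\big(u_s^+*\eta_\ep+2\,w_s^-*\eta_\ep*\eta_\ep\big).
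\]
Convolution with $\eta_\ep$ is a contraction of $L^2$, so \eqref{energy} and Gronwall's lemma yield
\[
\|u_t^+\|_{L^2}^2\le C\int_0^T\|e^\ep_s\|_{L^2}^2\,ds,\qquad e^\ep_s=1_{\{u_s>0\}}\;w_s^-*\eta_\ep*\eta_\ep .
\]

The functions $e^\ep_s$ vanish outside $D_{R+1}$, and they are uniformly bounded because $w_s^-\le\mu_s$. They also tend to $0$ almost everywhere as $\ep\to0$. Indeed, let $f$ be the density of the absolutely continuous part of $w_s$. Lebesgue's differentiation theorem for measures gives $u_s\to f$ and $w_s^-*\eta_\ep*\eta_\ep\to f^-$ almost everywhere. Where $f<0$ the first factor of $e^\ep_s$ is eventually zero, and where $f\ge0$ the second tends to zero. By dominated convergence, $u_t^+\to0$ in $L^2$. Thus $w_t\le0$.

\emph{Step 2: no mass is missing.} We now know that $0\le-w_t\le\mu_t$. Take $\varphi=\chi_R$ in \eqref{diff}. The last term vanishes, so with $C$ independent of $R$,
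\[
|w_t|(\chi_R)\le\|c\|\int_0^t|w_s|(\chi_R)\,ds+\frac CR\int_0^T\!\!\int_{D_R}(1+|v_s|)\,\mu_s\,dx\,ds .
\]
By \eqref{flux} and Gronwall's lemma, $(\mu_t-\nu^R_t)(\chi_R)\to0$ as $R\to\infty$. Meanwhile $\nu^R_t$ increases to the measure $\nu_t=\E[Z_t;\,\xi_t\in\cdot\,]$, and $0\le\mu_t-\nu_t\le\mu_t-\nu_t^R$. Since $\chi_R\to1$, the measure $\mu_t-\nu_t$ has mass zero.
\end{proof}

From now on write $\rho_t=\bar\vartheta^\delta_t$. For its regularity we use the following theorem of Aronson \cite{ar}, in which $G_t$ is the heat kernel. \emph{Let $a,h,c$ be bounded and measurable, with $a\ge\lambda I$, and let $u_0\ge0$ be continuous and integrable. The equation
\begin{equation}\label{aronson}
\partial_tu=\dv\big(\tfrac12a\nabla u+hu\big)+cu
\end{equation}
has a weak solution, with $\nabla u$ locally square integrable for $t>0$, which is continuous on $[0,T]\times\R^d$, starts from $u_0$, and satisfies $C^{-1}G_{t/C}*u_0\le u_t\le C\,G_{Ct}*u_0$.} This solution is the integral of $u_0$ against the fundamental solution.

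\begin{corollary}\label{reg}
The measures $\rho_t$ have a strictly positive density, continuous on $[0,T]\times\R^d$, and $\nabla\rho\in L^2([0,T]\times D_R)$ for every $R$. If $\vartheta_0\in L^p$, then $\rho_t\in L^p$ for every $t$.
\end{corollary}

\begin{proof}
Take $h^i=\frac12\sum_j\partial_ja^{ij}-b^i$, $c=\alpha^\delta$ and $u_0=\vartheta_0$. Integration by parts turns \eqref{aronson} into \eqref{fwd} with $v=0$, so $u_t=\vartheta^\delta_t$ by Proposition~\ref{key}. Let $N$ be the $L^2$ norm of $\chi_R\nabla u$ on $[s,T]\times\R^d$. Since $u$ is locally bounded up to time $0$, testing \eqref{aronson} against $\chi_R^2u$ gives $\lambda N^2\le C(1+N)$, uniformly in $s>0$. It remains to divide $u_t$ by $\vartheta^\delta_t(1)$, which is continuous and positive.
\end{proof}

Call a continuous process \emph{good} if its marginals have a strictly positive density which is jointly continuous in $(t,x)$. For $d\ge2$, the definition in \cite{cx} also asks that these densities, including the initial one, belong to some $L^p$ with $1<p<d$. We prove uniqueness without this restriction. By Corollary~\ref{reg}, the solution we construct satisfies it whenever $\vartheta_0$ does.

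\begin{proposition}\label{marg}
If a good process $X$ solves \eqref{mv}, then $X_t$ has law $\bar\vartheta^\delta_t$ for every $t$.
\end{proposition}

\begin{proof}
Let $\mu_t$ be the density of $X_t$ and put $c_t=\alpha^\delta_t-\mu_t(\alpha^\delta_t)$. By \eqref{div},
\begin{equation}\label{trade}
\mu_t\Big(\frac{\Lambda_{\mu_t}\alpha^\delta_t}{\mu_t}\cdot\nabla\varphi\Big)=\mu_t(c_t\varphi),\qquad\varphi\in C^\infty_c .
\end{equation}
It\^o's formula for $\varphi(X_t)$ therefore gives \eqref{fwd} with this $c$ and with $v=0$. By Proposition~\ref{key}, $\mu_t=e^{-\int_0^t\mu_s(\alpha^\delta_s)ds}\,\vartheta^\delta_t$. As $\mu_t$ has mass one, it equals $\bar\vartheta^\delta_t$.
\end{proof}

\section{Uniqueness among good processes}

By Proposition~\ref{marg} and Corollary~\ref{reg}, the good solutions of \eqref{mv} are exactly the processes with marginals $\rho_t$ that solve the ordinary SDE
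\begin{equation}\label{frozen}
dX_t=(b_t+v_t)(X_t)\,dt+\sigma_t(X_t)\,dB_t,\qquad v_t=\frac{J_t}{\rho_t},\quad J_t=\Lambda_{\rho_t}\alpha^\delta_t .
\end{equation}

\begin{theorem}\label{unique}
Under {\bf EU+PD}, two good solutions $X,X'$ of \eqref{mv} with the same Brownian motion and the same initial value are indistinguishable.
\end{theorem}

\begin{proof}
Both solve \eqref{frozen}. If $v$ is locally Lipschitz, and in particular under {\bf ES}, this finishes the proof.

In general, \eqref{div} shows that the divergence and curl of $\chi_RJ_t$ are bounded, uniformly in $t$. By Plancherel's theorem, $\chi_RJ_t$ is bounded in $H^1$. Together with Corollary~\ref{reg}, this gives $\chi_{2R}v\in L^2([0,T];H^1)$. Every $f\in H^1(\R^d)$ satisfies
\[
|f(x)-f(y)|\le|x-y|\big(M(x)+M(y)\big)\quad\text{for $x,y$ outside a null set},
\]
where $M$ is a constant multiple of the maximal function of $|\nabla f|$, so that $\|M\|_{L^2}\le C\|\nabla f\|_{L^2}$ (see \cite{ha}). Let $M_t$ correspond to $f=\chi_{2R}v_t$. Having densities, $X_t$ and $X'_t$ almost surely avoid the null set.

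Let $\tau$ be the first time that $X$ or $X'$ is outside $D_R$, and put
\[
H_t=\int_0^{t\wedge\tau}\big(C+2M_s(X_s)+2M_s(X'_s)\big)\,ds .
\]
Then $\E H_T\le CT+4\int_0^T\!\int_{D_R}M_s\rho_s\,dx\,ds<\infty$. Choose $C$ large in terms of the Lipschitz constants of $b$ and $\sigma$. By It\^o's formula, $e^{-H_t}|X_{t\wedge\tau}-X'_{t\wedge\tau}|^2$ is a nonnegative local supermartingale starting at $0$, so it vanishes. Now let $R\to\infty$.
\end{proof}

\section{Existence of a good solution}

\begin{theorem}\label{exist}
Under {\bf EU+PD}, equation \eqref{mv} has a strong solution on $[0,\infty)$ which is a good process. All good solutions have the same law.
\end{theorem}

\begin{proof}
Take $v$ from \eqref{frozen} and $c=0$. By \eqref{norm}, and \eqref{trade} for $\mu=\rho$, the density $\rho$ satisfies \eqref{fwd}. Since $|v|\rho=|J|$, Proposition~\ref{field} gives \eqref{flux}. Hence, by Proposition~\ref{key},
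\[
\E[Z_t\varphi(\xi_t)]=\rho_t(\varphi),\qquad t\le T .
\]
In particular $\E Z_T=1$, so $Z$ is a martingale. By Girsanov's theorem, under $Z_T\,d\tilde P$ the process $\xi$ solves \eqref{frozen}, driven by $B_t-\int_0^t(\sigma_s^{-1}v_s)(\xi_s)\,ds$. Its marginals are $\rho_t$, so it is a good solution of \eqref{mv} on $[0,T]$.

The Yamada--Watanabe argument \cite[Section 5.3.D]{ks} places two weak solutions on one space, with common $(X_0,B)$ and conditionally independent given this pair. It preserves the law of each, so good solutions remain good and Theorem~\ref{unique} makes them equal. Thus the good solution is unique in law, and is an adapted function of $(X_0,B)$. By Theorem~\ref{unique} again, the strong solutions for different $T$ are consistent.
\end{proof}

Condition {\bf ES} is a severe restriction in dimension two or more.

\begin{remark}
Let $d\ge2$ and let $\vartheta_0$ have a finite first moment. If {\bf ES} holds, then for every $t$ the potential $\alpha^\delta_t$ is uncorrelated under $\bar\vartheta^\delta_t$ with each coordinate $x_j$.
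\end{remark}

\begin{proof}
The Feynman--Kac formula shows that $\rho_t$ has a first moment, so $|J_t|\le C(1+|x|)\rho_t$ is integrable. Test the first identity in \eqref{div} against $x_j\chi_R$, and the second against $x_i\chi_R$ with $i\ne j$. Letting $R\to\infty$ gives $\int x_jg_t\,dx=\int J^j_t\,dx=0$.
\end{proof}

\section{Convergence of the particles and closing remarks}

Let $X^{1,\delta},X^{2,\delta},\dots$ be independent copies of the good solution, realized on $\tilde\Omega$, and let $\bar\vartheta^{\delta,n}_t$ be the empirical distribution of the first $n$ at time $t$. Fix a sequence of nonzero functions $\varphi_k\in C_b(\R^d)$ that determines weak convergence, and put $\|\mu\|_{\mathcal M}=\sum_{k\ge0}2^{-k}|\mu(\varphi_k)|/\|\varphi_k\|$.

\begin{corollary}
Assume {\bf EU+PD+RR} and fix $t$. For almost every $\omega$ and every sequence $\delta_n\to0$ in $(0,1]$,
\[
\bar\vartheta^{\delta_n,n}_t\to\bar\vartheta_t\qquad\text{and}\qquad \vartheta^{\delta_n}_t(1)\,\bar\vartheta^{\delta_n,n}_t\to\vartheta_t
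\]
weakly, $\tilde P$-almost surely. If $\|W^{\delta_n}-W\|_t\le n^{-1/2}$, then
\[
\E\,\|\bar\vartheta^{\delta_n,n}_t-\bar\vartheta_t\|_{\mathcal M}^4\le K(\omega,t)\,n^{-2}.
\]
\end{corollary}

\begin{proof}
The average of $n$ independent centred variables bounded by $M$ has fourth moment at most $3M^4n^{-2}$. By Proposition~\ref{marg} and Minkowski's inequality, $\E\|\bar\vartheta^{\delta,n}_t-\bar\vartheta^\delta_t\|^4_{\mathcal M}\le Cn^{-2}$, with an absolute constant $C$. Combine this with Proposition~\ref{robust} and the Borel--Cantelli lemma.
\end{proof}

The common weight $\vartheta^{\delta_n}_t(1)$ can itself be estimated from the particles. Take $\delta_n=n^{-1/8}$ and\footnote{The weight proposed in \cite{cx} contains the square of the empirical mean of $\beta^j$. The formula for $\vartheta^\delta_t(1)$ after \eqref{lin} requires the empirical mean of its square, as here.}
\[
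a^n_t=\exp\int_0^t\bar\vartheta^{\delta_n,n}_s(\alpha^{\delta_n}_s)\,ds .
\]
Then $\log a^n_t-\log\vartheta^{\delta_n}_t(1)$ is an average of $n$ independent centred variables bounded by $K(\omega,t)/\delta_n$. Its fourth moment is $O(n^{-3/2})$, which is summable. Therefore $a^n_t\,\bar\vartheta^{\delta_n,n}_t\to\vartheta_t$ weakly, $\tilde P$-almost surely.

We have worked on $\R^d$ throughout, and do not treat the variant with a reflecting boundary that is sketched in \cite{cx}.

\end{document}
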